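\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\kk}{\mathbf k}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\La}{\Lambda}
\newcommand{\tLa}{\tilde\Lambda}
\newcommand{\kC}{\mathcal C}
\newcommand{\kD}{\mathcal D}
\newcommand{\kK}{\mathcal K}
\newcommand{\gr}{\mathfrak r}
\newcommand{\h}{\mathsf h}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rad}{rad}
\newcommand{\md}{\mbox{-}\mathrm{mod}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\begin{center}
{\large Derived Categories of Complete Noetherian Algebras}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
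We determine all derived tame connected complete noetherian algebras of
infinite dimension over an algebraically closed field. They are exactly the
algebras derived equivalent to a graded nodal algebra, and all the others are
derived wild. In the tame case the indecomposable right bounded complexes are
strings and bands. This removes the purity hypothesis from the theorem of
Burban and Drozd on nodal algebras. An example shows that the grading cannot
be omitted.

\emph{Key words:} derived categories; nodal algebras; tame matrix problems;
formality.
\end{abstract}

\section{Introduction}

Let $\kk$ be an algebraically closed field and $A$ a \emph{complete noetherian
algebra}. By this we mean that $A$ is a finitely generated module over a
central complete local noetherian $\kk$-algebra with residue field $\kk$.
We write $\gr$ for the radical of $A$ and work with right modules.

The algebra $A$ is \emph{pure} if it has no minimal submodules. Drozd
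\cite{Dr} proved that a pure algebra is tame if it is nodal and wild
otherwise. Burban and Drozd \cite[Theorem 5.2]{BD} showed that for nodal $A$
the indecomposable objects of $D^-(A\md)$ are strings and bands of a bunch of
semi-chains. So the derived representation type of pure algebras is known.

Less is known without purity. Completed gentle algebras are derived tame
\cite{BDF}, and even their unbounded complexes have been classified
\cite{BT}. Burban and Gnedin \cite{BG} treat the Gelfand quiver explicitly
and note that their approach extends to completed skew-gentle algebras.
Bekkert, Drozd and Futorny \cite{BDF} found all derived tame complete
algebras with at most two simple modules. We give the answer for any number
of simple modules, provided $\dim_\kk A=\infty$.

\begin{definition}\label{def:nodal}
Let $I$ be a finite set, $\sigma$ a permutation of $I$, and $\nu:I\to\ZZ$ a
function. Let $\sim$ be a symmetric relation on $I$ such that each $i$ is
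related to at most one element, possibly to itself. Put $m_i=2$ if $i\sim i$
and $m_i=1$ otherwise. Let $O$ be the completed path algebra of the cycles of
$\sigma$, with indecomposable projectives $\Pi_i$ and
$\rad\Pi_i\cong\Pi_{\sigma i}$. The graded hereditary order
\[
\tLa=\End^*_O\Bigl(\bigoplus_{i\in I}\Pi_i^{m_i}[\nu_i]\Bigr)
\quad\text{satisfies}\quad \tLa/\rad\tLa=\prod_{i\in I}M_{m_i}(\kk).
\]
The \emph{graded nodal algebra} $\La\subseteq\tLa$ is the preimage of the set
of tuples $(x_i)$ of diagonal matrices with $x_i=x_j$ whenever $i\sim j$. We
regard it as a dg algebra with zero differential.
\end{definition}

For $\nu=0$ these are the basic nodal algebras \cite[Section 5]{BD}.

A \emph{family} over a variety $U$ is a set of bounded minimal complexes of
finitely generated projectives, with fixed terms, whose differentials depend
regularly on $u\in U$ modulo every power of $\gr$. The \emph{size} of a
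perfect complex $X$ is the number of indecomposable projective summands in
the terms of its minimal complex, plus the length of the largest finite
length submodule of $H^*(X)$. The second term is needed even for $\kk[[t]]$,
to bound $m$ in the cones of $t^m$.

\begin{definition}
The algebra $A$ is \emph{derived tame} if, for each $b$, the indecomposable
perfect complexes of size at most $b$ lie, up to shift and isomorphism, in
finitely many families over open subsets of the affine line. It is
\emph{derived wild} if there is a bounded complex of finitely generated
$A\otimes\kk\langle x,y\rangle$-modules, free over $\kk\langle x,y\rangle$,
such that tensoring it with finite dimensional $\kk\langle x,y\rangle$-modules
gives a functor to $D^b(A\md)$ that preserves indecomposability and
non-isomorphy.
\end{definition}

\begin{theorem}\label{main}
For a connected complete noetherian algebra $A$ of infinite dimension the
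following conditions are equivalent.
\begin{enumerate}
\item $A$ is derived tame.
\item $A$ is derived equivalent to a graded nodal algebra $\La$. That is,
$D(A)$ has a compact generator whose dg endomorphism algebra is
quasi-isomorphic to $\La$.
\end{enumerate}
If they hold, the indecomposable objects of $D^-(A\md)$ are the strings and
bands described in Theorem \ref{thm:bunch}. If they fail, $A$ is derived wild.
\end{theorem}

Thus the description by strings and bands extends from nodal algebras to
every algebra of infinite dimension for which it could be expected. Finite
dimensional algebras are not treated here. For them the dichotomy is proved
in \cite{BeD}, and there are exceptional derived tame algebras, such as the
tubular ones. The theorem shows that these have no counterpart in infinite
dimension.

The proof uses a single consequence of tameness, condition (F) below. It
leads to a generator with torsion free endomorphism algebra (Section 2). This
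algebra is graded nodal (Section 3), and formal for a suitable generator
(Section 4). Section 5 applies the method of triples of \cite{BD}, Section 6
treats the wild case, and Section 7 contains an example.

Lemma \ref{lem:mut} adapts silting mutation \cite{AI} to torsion morphisms.
The towers of Section 4 are the standard tool for realizing modules, cf.\
\cite{BKS}. The idea of looking at faces comes from the surface models of
\cite{HKK,AP,BSW}, though no result about surfaces is used.

\section{The main construction}

In Sections 2--4 we assume that $A$ is connected and finite over
$R=\kk[[t]]$, and that $A_K=A\otimes_RK$ is semisimple and non-zero, where
$K=\kk((t))$. Section 6 shows that nothing is lost by this. Since $K$ is a
$C_1$ field, every simple $A_K$-module has an endomorphism ring of the form
$\kk((s))$.

Let $\kC$ be the Krull--Schmidt category of perfect complexes. A
\emph{generator} is an object generating $\kC$ as a thick subcategory. Put
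$\rho X=H^*(X)\otimes_RK$. The length of this graded $A_K$-module is the
\emph{rank} of $X$. The $R$-module $\Hom^*(X,Y)=\bigoplus_n\Hom(X,Y[n])$ is
finitely generated, and
\[
\Hom^*(X,Y)\otimes_RK=\Hom^*_{A_K}(\rho X,\rho Y).
\]
So $f$ is a torsion element if and only if $\rho f=0$. Let $\tau^n(X,Y)$ be
the torsion submodule of $\Hom(X,Y[n])$. We call $X$ \emph{torsion free} if
$\tau^*(X,X)=0$.

A \emph{flag} on $X$ is a chain of graded submodules of $\rho X$. A flagged
complex is \emph{indivisible} if the ring of endomorphisms preserving the
flag is local. This ring is finite over $R$, so it is enough that it be
non-zero and have no non-trivial idempotents. The basic condition is:
\begin{itemize}
\item[(F)] \emph{every indivisible flagged complex has rank at most $2$.}
\end{itemize}

\begin{theorem}\label{thm:gen}
If {\rm(F)} holds, then $\kC$ has a torsion free generator.
\end{theorem}

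Consider a triangle
$X\xrightarrow{f}Y\xrightarrow{\iota}C\xrightarrow{\pi}X[1]$ with $f$ torsion.
Then $\rho\iota$ is injective and $\rho\pi$ is surjective. Hence for every
$Z$ we have exact sequences
\begin{equation}\label{eq:tau}
\begin{aligned}
\tau^n(Z,Y)&\to\tau^n(Z,C)\to\tau^{n+1}(Z,X),\\
\tau^{n-1}(X,Z)&\to\tau^n(C,Z)\to\tau^n(Y,Z).
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:mut}
Let $T$ be torsion free, $G=\bigoplus G_i$, and
$\tau^{>0}(T\oplus G,T\oplus G)=0$. By repeatedly taking cones and cocones of
morphisms between $G_i$ and sums of shifts of $T$, one can change the $G_i$
so that
\[
\tau^*(T,G)=\tau^*(G,T)=0,\qquad \tau^{>0}(G,G)=0 .
\]
\end{lemma}

\begin{proof}
For each $i$ take a morphism $T^{r_i}\to G_i$ whose components span
$\tau^0(T,G_i)$. Let $G'$ be the sum of the cones. By \eqref{eq:tau}:
\begin{itemize}
\item $\tau^n(T,G')$ is a quotient of $\tau^n(T,G)$, and it is zero for
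$n\ge0$;
\item $\tau^n(G',T)$ embeds in $\tau^n(G,T)$;
\item for $n>0$ we have $\tau^n(G,G')=0$. As also $\tau^{n-1}(T,G')=0$, we
get $\tau^n(G',G')=0$.
\end{itemize}
So the pair $T[1],G'$ again satisfies the hypothesis. Repeat the step with
$T[1],T[2],\dots$. Since $\tau^*(T,G)$ is bounded, it vanishes after finitely
many steps. Now the hypothesis holds for $T[j]$ with $j\gg0$. The dual
procedure kills $\tau^*(G,T)$, and by the dual of the second item it keeps
$\tau^*(T,G)$ zero.
\end{proof}

\begin{lemma}\label{lem:glue}
Let $X,Y$ be indivisible flagged complexes with $\tau^1(Y,X)=0$, and let
$f:X\to Y$ be a non-zero torsion morphism. Give its cone $C$ the flag formed
by the flag of $Y$, the submodule $\rho Y$, and the preimage of the flag of
$X[1]$. Then $C$ is indivisible.
\end{lemma}

\begin{proof}
Let $e\in\End C$ preserve the flag. Then $\pi e\iota$ is torsion, hence zero.
So $e$ extends to an endomorphism $(a,b,e)$ of the triangle, and $a,b$
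preserve the flags. Let $\lambda,\mu\in\kk$ be their residues. We have
$(b-\lambda)^nf=f(a-\lambda)^n=0$ for large $n$, because $f$ is torsion.
Since $f\ne0$, this gives $\mu=\lambda$. Thus $e-\lambda'$ is invertible for
all $\lambda'\ne\lambda$, and $e$ is not a non-trivial idempotent.
\end{proof}

\begin{lemma}\label{lem:self}
Assume {\rm(F)}. An indecomposable complex $X$ of non-zero rank with
$\tau^{>0}(X,X)=0$ is torsion free.
\end{lemma}

\begin{proof}
Otherwise let $d\le0$ be minimal with $\tau^d(X,X)\neq0$. There is a non-zero
$f\in\tau^d(X,X)$ with $f^2=0$. This is clear for $d<0$, and for $d=0$ the
ideal $\tau^0(X,X)$ is nilpotent. Since $\tau^{1-d}(X,X)=0$, the cone $C$ of
$f:X\to X[d]$ is indivisible by Lemma \ref{lem:glue}. By (F), $X$ has rank
one.

As $f^2=0$, there is $g:C\to X[2d]$ with $g\iota=f[d]$. The map $\rho g$
factors through a map $\rho X[1]\to\rho X[2d]$. This is zero, since $\rho X$
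lies in one degree and $2d\ne1$. So $g$ is a non-zero torsion morphism. By
\eqref{eq:tau}, $\tau^1(X[2d],C)$ lies between $\tau^{1-d}(X,X)=0$ and
$\tau^{2-2d}(X,X)=0$. Hence the cone of $g$ is indivisible of rank $3$, a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gen}]
Let $P_1,\dots,P_n$ be the indecomposable projective $A$-modules. For growing
subsets $\Sigma\subseteq\{1,\dots,n\}$ we construct a torsion free object $T$
generating the thick subcategory $\kD$ generated by the $P_j$, $j\in\Sigma$,
and indecomposable objects $G_i$, $i\notin\Sigma$, such that:
\begin{enumerate}
\item $T\oplus G_i$ and $T\oplus P_i$ generate the same thick subcategory;
\item the minimal complex of $G_i$ contains $P_i$ once and no other $P_l$
with $l\notin\Sigma$;
\item $G=\bigoplus G_i$ satisfies the conclusion of Lemma \ref{lem:mut}.
\end{enumerate}
We start with $\Sigma=\varnothing$, $T=0$ and $G_i=P_i$.

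Suppose $G\ne0$. Some $G_i$ has non-zero rank. For $\Sigma=\varnothing$ this
holds because $A_K\ne0$. For $\Sigma\neq\varnothing$, if $G$ had rank zero,
then $T$ and $G$ would be orthogonal in both directions by (3), and $A$ would
be disconnected. By Lemma \ref{lem:self} and (3), $T\oplus G_i$ is torsion
free. Add $i$ to $\Sigma$, replace $T$ by $T\oplus G_i$, and apply Lemma
\ref{lem:mut} to the remaining $G_l$.

The multiplicity of $P_l$ in a minimal complex is the dimension of
$\Hom^*(-,P_l/P_l\gr)$, and this functor vanishes on $\kD$ for
$l\notin\Sigma$. So (1) and (2) persist. By (2), all indecomposable summands
of the new $G_l$ but one lie in $\kD$, and we discard those. After $n$ steps
$T$ is a generator.
\end{proof}

\section{The endomorphism algebra of the generator}

Assume (F). Let $T$ be a torsion free generator whose indecomposable summands
are pairwise non-isomorphic up to shift. Put
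\[
\La=\End^*(T),\qquad J=\rad\La,\qquad \h=\Hom^*(T,-).
\]
Then $\La$ is a graded $R$-order in the semisimple algebra $\End^*(\rho T)$.
All $\La$-modules will be graded, and all homomorphisms and extensions have
degree zero. The \emph{rank} of a lattice $N$ is the length of $N_K$. A
lattice is \emph{injective} if its $R$-dual is projective. An indecomposable
injective lattice has a unique minimal overlattice.

The functor $\h$ identifies summands of finite sums of shifts of $T$ with
finitely generated projective modules. So (F) holds for projective modules
$P$ with a flag in $P_K$. Applying $\Hom_\La(-,\La)$, we see that it holds
for left modules too.

\begin{lemma}\label{lem:lat}
\begin{enumerate}
\item The projective cover of an indecomposable lattice has rank at most $2$.
An indecomposable lattice of rank $2$ is projective and injective.
\item Two incomparable lattices in a simple $\La_K$-module $V$ are projective
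and injective.
\end{enumerate}
\end{lemma}

\begin{proof}
By duality it suffices to prove the statements about covers and projectivity.

(1) Let $P\to N$ be the cover, and take the kernel of $P_K\to N_K$ as a flag.
An idempotent $e$ preserving it induces $0$ or $1$ on $N$. So $e$ or $1-e$
has its image in $PJ$, and is zero. Now apply (F).

(2) Let $P\to L_1\oplus L_2$ be the cover. Take the flag formed by the
kernels of $P_K\to V\oplus V$ and of its composite with the sum map to $V$.
Let $e$ be an idempotent preserving this flag. We may assume that it induces
$0$ on $V$. Its image in $L_1\oplus L_2$ is then a direct summand contained in
\[
\{(x,-x)\mid x\in L_1\cap L_2\}.
\]
If this summand were non-zero, it would project isomorphically onto $L_1$ or
$L_2$, and the two lattices would be comparable. So $e=0$. By (F), $P$ has
rank $2$, and hence $P=L_1\oplus L_2$.
\end{proof}

We call a lattice $L$ of rank one \emph{regular} if it is comparable with all
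lattices in $L_K$. Every non-projective and every non-injective lattice of
rank one is regular. In particular, regular lattices exist in every $V$: the
sum of two incomparable lattices is not local, so it is not projective.

\begin{lemma}\label{lem:reg}
\begin{enumerate}
\item If $L$ is regular, so is $LJ$. The module $L/LJ$ is simple or a sum of
two non-isomorphic simple modules. In the second case the two maximal
submodules $P^\pm$ of $L$ are projective, and $P^+\oplus P^-\to L$ is a
projective cover. Every non-regular lattice of rank one is such a $P^\pm$.
\item An indecomposable projective $P$ of rank $2$ has regular quotients
$L,L^*$ with $P\subset L\oplus L^*$ and $PJ=LJ\oplus L^*J$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write $\End(L_K)=\kk((s))$. For a unit $u\in\kk[[s]]$, the lattice $uL$
is comparable with $L$ and has the same covolume. So $uL=L$, and $L$ is a
$\kk[[s]]$-module.

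By Lemma \ref{lem:lat}, $L/LJ$ has length at most $2$. If it is simple, $LJ$
is the only maximal submodule of $L$, hence regular. Otherwise
$LJ=P^+\cap P^-$ for two maximal submodules $P^\pm$. They are incomparable,
hence projective, and $LJ$ is not injective, hence regular. The regular
lattice $sL$ lies in both $P^\pm$, so $\kk[[s]]$ acts on $L/LJ$ by scalars.
An isomorphism $P^+\cong P^-$ would be multiplication by a unit of
$\kk[[s]]$, which forces $P^+=P^-$. So their tops are not isomorphic.

Finally, the regular lattices in $L_K$ form a chain stable under $s^{\pm1}$,
in which $LJ$ follows $L$. Any other lattice lies between two consecutive
ones.

(2) Suppose that $PJ$ is indecomposable. Then it is injective, so $P$ is its
only minimal overlattice. Take a pure sublattice $N\subset PJ$ of rank one
and a minimal overlattice $N'\subset N_K$ of $N$. Then $P=PJ+N'$, so $P=N'$,
which is absurd. Hence $PJ=N_1\oplus N_2$ with $N_i$ of rank one. The same
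use of Nakayama's lemma shows that the $N_i$ are pure in $P$. The lattices
$L=P/N_2$ and $L^*=P/N_1$ have cover $P$, so they are regular, and $LJ=N_1$,
$L^*J=N_2$.
\end{proof}

\begin{proposition}\label{prop:nodal}
After shifting the summands of $T$, the algebra $\La$ is graded nodal.
\end{proposition}

\begin{proof}
Let $\tLa\subset\La_K$ be the stabilizer of all regular lattices. As the
stabilizer of a lattice chain in each simple module, it is a hereditary order
\cite[\S39]{Re}. Its indecomposable projectives are the regular lattices, and
its radical consists of the elements that map each regular $L$ into $LJ$.
Thus $J\subseteq\rad\tLa$. Lemma \ref{lem:reg} gives
$P\cdot\rad\tLa\subseteq PJ$ for every indecomposable projective $P$. Hence
$J=\rad\tLa$, and $\La$ is the preimage of
\[
\La/J\subseteq\tLa/J=\prod_{L\in I}\End^*_\kk(L/LJ).
\]
Here $I$ is the set of regular lattices up to shift and isomorphism.

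For a primitive idempotent $e\in\La$, the number $\sum_L\dim(L/LJ)e$ counts
the indecomposable summands of $e\tLa$. So it equals the rank of $e\La$. By
Lemma \ref{lem:reg} there are three possibilities:
\begin{itemize}
\item $e\La$ is regular, and $e$ occurs in one factor $\kk$;
\item $e\La$ has rank $2$, and $e$ occurs in two factors $\kk$, those of $L$
and $L^*$;
\item $e\La$ is one of a pair $P^\pm$, whose idempotents are the diagonal
matrix units of one factor $M_2(\kk)$.
\end{itemize}
In the last case $P^+$ and $P^-$ are not shifts of each other, since $L_K$ is
not isomorphic to a proper shift of itself. We shift them so that their tops
lie in the same degree. This gives Definition \ref{def:nodal}, with
$\sigma L=LJ$.
\end{proof}

For regular $L$, let $P(L)=\h T(L)$ be its projective cover and $\Omega L$ the
kernel. If $P(L)=P^+\oplus P^-$, put $L^*=L$ and embed $P(L)$ in $L\oplus L$
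by $(x,y)\mapsto(x+y,y)$. Then for every non-projective regular $L$ we have
\[
P(L)=P(L^*)\subset L\oplus L^*,\qquad \Omega L\cong L^*J .
\]

\begin{lemma}\label{lem:ext}
Let $L$ be regular and non-projective, and $N$ an indecomposable lattice.
Then $\Ext^1(L,N)$ is $\kk$ if $N\cong\Omega L$, and is zero otherwise.
\end{lemma}

\begin{proof}
If $N$ is not regular, it is injective. Let $N$ be regular. A non-bijective
map $L^*J\to N$ has its image in $NJ$. So it extends to $L^*\to N$, and thus
to $P(L)$. An isomorphism does not extend, and $\End\Omega L$ has residue
field $\kk$.
\end{proof}

\section{Formality}

We keep the notation of Section 3. Call $T$ \emph{admissible} if there are
objects $M_L\in D(A)$ with $\h M_L=L$, for all regular $L$ and compatible
with shifts, such that:
\begin{itemize}
\item for non-projective $L$, the sequence $0\to\Omega L\to P(L)\to L\to0$ is
induced by a triangle $M_{\Omega L}\to T(L)\to M_L\to M_{\Omega L}[1]$;
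\item for projective $L$, the inclusion $LJ\to L$ is induced by a morphism
$M_{LJ}\to M_L=T(L)$.
\end{itemize}

\subsection{Towers}

Fix a regular lattice $L_0$. Put $L_{j+1}=\Omega L_j$, $T_j=T(L_j)$ and
$P_j=\h T_j$; these are zero once a projective $L_j$ has been passed. Let
$F_1=T_0$, let $\phi_1:T_1\to T_0$ induce the differential $P_1\to P_0$, and
let $F_2$ be its cone. Suppose that $F_r$, $r\ge2$, is given with a morphism
$F_r\to T_{r-1}[r-1]$ inducing an exact sequence
\begin{equation}\label{eq:tower}
0\to L_0\to\h F_r\to L_r[r-1]\to0 .
\end{equation}
If it splits, choose a section and lift $P_r[r-1]\to L_r[r-1]\to\h F_r$ to
$\phi_r:T_r[r-1]\to F_r$. The cone $F_{r+1}$ again has such a sequence. By
Lemma \ref{lem:ext}, \eqref{eq:tower} splits unless $L_0\cong L_{r+1}[r-1]$.
If all these sequences split, the homotopy colimit $M$ of the $F_r$ has
$\h M=L_0$.

\begin{lemma}\label{lem:tower}
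\begin{enumerate}
\item Suppose that $M$ is defined, and that $\h N$ is a regular lattice not
isomorphic to any $L_r[r-1]$ with $r\ge2$. Then every map $L_0\to\h N$ is
induced by a morphism $M\to N$.
\item Suppose that $F_r$ is defined, and that $L_1,\dots,L_{r-1}$ are neither
projective nor shifts of $L_0$ or $L_r$. Then $T\oplus F_r$ is torsion free.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The map lifts to $F_1\to N$, which extends to $F_2$. Suppose that it has
been extended to $f:F_r\to N$. The restriction of $\h f$ to the summand
$L_r[r-1]$ extends to $P_{r-1}[r-1]$, by Lemma \ref{lem:ext}. Subtract from
$f$ the resulting composite $F_r\to T_{r-1}[r-1]\to N$. This does not change
$f$ on $F_{r-1}$, and it gives $f\phi_r=0$. So $f$ extends to $F_{r+1}$. We
obtain a compatible system of morphisms, hence a morphism $M\to N$.

(2) Put $N=T\oplus F_r$. By \eqref{eq:tower}, $\h N$ is a lattice. By Lemma
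\ref{lem:ext}, $\Ext^1(L_i,\h N[n])=0$ for all $n$ and all $i\le r-2$. We
prove $\tau^*(F_j,N)=0$ for $j\le r$ by induction, the case $j=1$ being clear.

Let $f:F_{j+1}\to N[n]$ be torsion, with $j<r$. It vanishes on $F_j$, so it
comes from some $f':T_j[j]\to N[n]$. Since $\h f=0$, the map $\h f'$ kills
$L_{j+1}[j]$. So it factors through $L_j[j]$, and then through $P_{j-1}[j]$.
Thus $f'$ factors through the differential $T_j[j]\to T_{j-1}[j]$. This
differential factors through $\phi_j[1]$, and therefore $f=0$.
\end{proof}

\subsection{Faces}

The map $\Omega$ is injective on non-projective regular lattices. Its orbits,
taken up to shift, are called \emph{faces}. There are two kinds.
\begin{itemize}
\item \emph{Cyclic faces}: $L_m\cong L_0[w]$ with $m\ge1$ minimal.
\item \emph{Finite faces}: $L_0=P'J$ for a projective regular lattice $P'$,
and some $L_n$ is non-zero and projective.
\end{itemize}
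A cyclic face is \emph{critical} if $m+w=1<m$ or $m+w=2<m$. A finite face is
\emph{critical} if $n\ge2$ and $L_n[n-1]\cong P'$.

We call a complex \emph{level} if its image under $\rho$ lies in one degree.

\begin{proposition}\label{prop:adm}
The generator $T$ is admissible if it has no critical faces. It is also
admissible if it has the least number of non-level indecomposable summands
among all torsion free generators.
\end{proposition}

\begin{proof}
We treat one face at a time. Once $M_{L_0}=M$ has been constructed, define
$M_{L_{j+1}}$ as the cocone of the morphism $T_j\to M_{L_j}$ inducing
$P_j\to L_j$.

For a cyclic face, \eqref{eq:tower} can fail to split only if $r+1=cm\ge3$
and $c(m+w)=2$ for some integer $c$. It remains to realize the isomorphism
$L_0\to L_m[-w]$ by a morphism $M\to M_{L_m}[-w]$. This morphism is then
invertible, because $T$ is a generator. Lemma \ref{lem:tower}(1) provides it
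unless $r=cm\ge2$ and $c(m+w)=1$. Both exceptions require a critical face.

For a finite face all sequences \eqref{eq:tower} split, and
$M_{L_n}\cong T_n$. Lemma \ref{lem:tower}(1) realizes $L_0\to P'$ unless the
face is critical. This proves the first statement.

Now let $T$ be minimal in the stated sense. For regular $L$, let $\deg L$ be
the degree in which the simple graded $A_K$-module corresponding to $L_K$
lies. The difference $\deg\Omega L-\deg L=\deg L^*-\deg L$ is zero if $T(L)$
is level. A non-level summand of $T$ covers exactly two regular lattices, $L$
and $L^*$, and their differences are opposite. This gives the following
observation, in which lattices and summands are counted up to shift.
\begin{itemize}
\item[($*$)] If $L_0,\dots,L_{r-1}$ are distinct and non-projective, and
$\deg L_r\ne\deg L_0$, then some non-level summand $Y$ of $T$ occurs exactly
once among $T_0,\dots,T_{r-1}$.
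\end{itemize}

Consider a cyclic face with $m+w=1<m$ and put $r=m$, or a critical finite
face and put $r=n$. Then $F_r$ is defined and $\deg L_r[r-1]=\deg L_0$. So
$F_r$ is level, and ($*$) applies because $r\ge2$. Replace $Y$ by $F_r$. The
result is a generator, since $F_r$ is an iterated extension of the $T_j[j]$,
$j<r$. It is torsion free by Lemma \ref{lem:tower}(2), and it has fewer
non-level summands. Hence such faces do not occur.

Finally let $m+w=2<m$. Then $w\ne0$, so ($*$) applies with $r=m$. Choose the
starting lattice $L_0$ so that $T_{m-1}$ is a shift of $Y$. Only the sequence
with $r=m-1$ can fail to split. If it does, Lemma \ref{lem:ext} gives
$\h F_{m-1}\cong P_{m-1}[m-2]$, so $F_{m-1}\cong T_{m-1}[m-2]$. Then $Y$ is
generated by the other summands and can be omitted, against minimality. So
$M$ is defined, and Lemma \ref{lem:tower}(1) applies as before.
\end{proof}

\subsection{Construction of the equivalence}

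\begin{proposition}\label{prop:formal}
If $T$ is admissible, its dg endomorphism algebra is quasi-isomorphic to $\La$.
\end{proposition}

\begin{proof}
For regular $L$, let $\alpha_L$ be the composite $P(LJ)\to LJ\to P(L)$. The
second map is the inclusion of $\Omega L^*$, or of the radical if $L$ is
projective. Let $\La_0\subset\La$ be generated by the primitive idempotents
and the $\alpha_L$, $L\in I$. It is the uncompleted version of Definition
\ref{def:nodal}. Apart from the relations involving idempotents, it has one
defining relation for each non-projective $L$: the generator ending with
$\Omega L\to P(L)$, followed by the generator beginning with $P(L)\to L$, is
zero. Indeed, modulo these relations a non-zero product follows a cycle of
$\sigma$, and the products through $P^+$ and through $P^-$ agree up to sign.
The remaining products are linearly independent in $\La$.

We make these relations hold for chain maps. Represent the $M_L$ by cofibrant
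complexes. For non-projective $L$, let $C_L$ be the cocone of a chain map
representing $M_L\to M_{\Omega L}[1]$. The canonical chain maps
$M_{\Omega L}\to C_L\to M_L$ have composite zero. Moreover $C_L$ is the direct
sum of the minimal complex $T(L)$ and a contractible complex.

Choose a contractible complex of projectives $Z\cong Z\oplus Z\cong Z[1]$
having all these contractible complexes as summands. Add $Z$ to every
indecomposable summand of $T$, and call the result $T'$. Then $C_L$ is a
summand of $T'(L)$ with contractible complement. So we get chain maps
$M_{\Omega L}\to T'(L)\to M_L$ with composite zero. For projective $L$ take
any chain maps $M_{LJ}\to T'(L)\to M_L$ in the right homotopy classes. The
composites
\[
T'(LJ)\to M_{LJ}\to T'(L)
\]
satisfy the relations of $\La_0$. Thus $T'$ is a dg $\La_0$-$A$-bimodule, and
the action induces the inclusion $\La_0\subset\La$ in cohomology.

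Let $z\in\La_0$ be the central element acting on each $\Pi_i$ as the shortest
oriented cycle. Then $\La=\La_0\otimes_{\kk[z]}\kk[[z]]$, so $z$ acts
bijectively on $\La/\La_0$. A power of $z$ lies in $t\La$, and $H^*(T)$ is
finite over $R$. Hence the homotopy limit of
$T'\xleftarrow{z}T'\xleftarrow{z}\cdots$ is zero. This limit is
$\RHom_{\La_0}(\La_0[z^{-1}],T')$, so $\RHom_{\La_0}(\La/\La_0,T')=0$ by
adjunction. Therefore the dg $\La$-$A$-bimodule $\RHom_{\La_0}(\La,T')$ is
isomorphic to $T$ in $D(A)$. The action of $\La$ induces a ring homomorphism
$\La\to\End^*(T)=\La$ fixing $\La_0$. It is the identity, because
$\La=\La_0+z^n\La$ for all $n$.
\end{proof}

\section{Matrix problem for a graded nodal algebra}

In this section we assume only condition (2) of Theorem \ref{main}. Let $T$
be the generator. By \cite{Ke}, $D(A)\simeq D(\La)$, and $T$ corresponds to
$\La$. Since $A$ and $T$ generate each other, $A$ has Krull dimension one. So
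$A$ is finite over a central subring $R=\kk[[t]]$. The graded algebra
$\La_K=\End^*(T_K)$ is semisimple, and hence so is $A_K$.

Let $\kK$ be the class of dg $\La$-modules $F$ that are projective as graded
modules and have $F/FJ$ bounded above and finite dimensional in each degree.
Call $F$ \emph{minimal} if $dF\subseteq FJ$. As for complexes, each $F\in\kK$
is the sum of a minimal and a contractible module, and a homotopy equivalence
between minimal modules is an isomorphism.

\begin{lemma}\label{lem:K}
The homotopy category of $\kK$ is equivalent to $D^-(A\md)$. Perfect
complexes correspond to the finitely generated minimal modules.
\end{lemma}

\begin{proof}
Since $A$ and $T$ generate each other, $D^-(A\md)$ corresponds to the dg
modules whose cohomology is bounded above and finite over $R$ in each degree.
Every $F\in\kK$ has such cohomology.

A finitely generated projective $A$-module corresponds to a summand of a
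finite iterated extension of shifts of $\La$. Idempotents lift, so it
corresponds to a finitely generated homotopically projective object of $\kK$.
A right bounded complex is the union of its bounded truncations. Taking
successive cones, we see that it corresponds to a homotopically projective
object of $\kK$. In particular, every $F\in\kK$ has a resolution in $\kK$. To
show that $F$ is homotopy equivalent to it, we must prove that a minimal
acyclic $F\in\kK$ is zero.

The module $\La/J$ corresponds to a bounded complex with cohomology of finite
length. So the cohomology of $\RHom_\La(\La/J,\La/J)$ is bounded below and
finite dimensional in each degree. It is dual to
$\bigoplus_j\mathrm{Tor}_j(\La/J,\La/J)[j]$. Hence, in the minimal graded
projective resolution $Q_\bullet$ of the left module $\La/J$, the degrees of
$Q_j[j]$ tend to $-\infty$. The double complex $F\otimes_\La Q_\bullet$
therefore has finitely many terms in each total degree. Its columns
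$F\otimes Q_j$ are acyclic, and its rows resolve $F/FJ$. So $F/FJ$ is
acyclic. Its differential is zero, whence $F=0$.

Finally, for finitely generated $F$ the functor $\Hom(F,-)$ commutes with
direct sums, so $F$ is compact.
\end{proof}

We use the terminology of \cite[Appendix B]{BD}. Define a bunch of
semi-chains $\mathfrak X$ with index set $I\times\ZZ$. The chain
$\mathfrak F_{i,n}$ has one element $g(i,n)$. The chain $\mathfrak E_{i,n}$ is
\[
\beta(i,1,n)<\beta(i,2,n)<\dots<\gamma(i,n)<\dots<\alpha(i,2,n)<\alpha(i,1,n).
\]
The relations are
\[
\alpha(i,l,n)\sim\beta(\sigma^li,l,n-1),\qquad
g(i,n-\nu_i)\sim g(j,n-\nu_j)\ \text{ for } i\sim j .
\]
A representation consists of a finite block matrix for each $(i,n)$. We call
it \emph{non-degenerate} if all these matrices are invertible, and
\emph{right bounded} if they are empty for $n\gg0$.

\begin{theorem}\label{thm:bunch}
The isomorphism classes of indecomposable objects of $D^-(A\md)$ correspond
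bijectively to those of the indecomposable non-degenerate right bounded
representations of $\mathfrak X$. Thus they are bands and usual, special or
bispecial strings. The perfect ones correspond to finite words.
\end{theorem}

\begin{proof}
To a minimal $F\in\kK$ attach the triple consisting of
$\tilde F=F\otimes_\La\tLa$, the module $F/FJ$, and the inclusion
$\theta:F/FJ\to\tilde F/\tilde FJ$. The map $\theta$ becomes an isomorphism
after extension of scalars to $\tLa/J$. Conversely, any such triple with
$\tilde F$ minimal comes from the preimage $F$ of the image of $\theta$. A
chain map $F\to F'$ is the same as a chain map $\tilde F\to\tilde F'$
compatible with $\theta$ and $\theta'$.

The algebra $\tLa$ is graded Morita equivalent to $O$, which lies in degree
zero. So $\tilde F$ is an ordinary minimal complex of projective $O$-modules.
As $O$ is hereditary, this complex is a sum of stalks $\Pi_i$ and of complexes
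$\Pi_{\sigma^li}\to\Pi_i$ with cokernel of length $l$. When $\Pi_i$ lies in
degree $n$, we label the stalk by $\gamma(i,n)$, and the two terms of the
second complex by $\beta(\sigma^li,l,n-1)$ and $\alpha(i,l,n)$. The maps
induced by chain maps modulo the radical are exactly the row transformations
allowed in $\mathfrak X$; see \cite[Sections 3 and 5]{BD}.

A generator of $F$ of degree $n$ at the vertex $i$ contributes $\Pi_i$ in
degree $n-\nu_i$. This gives the relations between the $g(i,n)$. So $\theta$
is a non-degenerate representation of $\mathfrak X$. The resulting functor is
full, reflects isomorphisms, and reaches all non-degenerate right bounded
representations. The indecomposable representations of a bunch of semi-chains
are classified by string and band data, by Bondarenko's theorem \cite{Bo}.
For the form used here see \cite[Theorem B.4]{BD}, and for infinite words
\cite[Theorem C.5]{BD}.
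\end{proof}

\begin{proposition}\label{prop:tame}
The algebra $A$ is derived tame.
\end{proposition}

\begin{proof}
Let $X$ be indecomposable of size at most $b$, and let $F$ be the
corresponding minimal module. Since $X$ is built from at most $b$ shifted
indecomposable projectives, $\dim F/FJ$ is bounded in terms of $b$. Since
$A_K$ is semisimple, some $t^c\cdot1_T$ factors through a finite sum of shifts
of $A$. So $t^{b+c}$ kills the torsion of $H^*(F)=\Hom^*(T,X)$, and
$t^{b+c+1}$ kills that of $H^*(\tilde F)$. This bounds the lengths $l$
occurring in $\tilde F$. Up to shift we therefore meet only finitely many
strings, and finitely many band words and multiplicities. Each string is a
constant family.

For a fixed band word and multiplicity, $\tilde F$ and $F/FJ$ are fixed, and
$\theta_\lambda$ depends regularly on a parameter $\lambda$ in an open subset
of the line. The module $F_\lambda$ is the cocone of
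\[
F/FJ\xrightarrow{\theta_\lambda}\tilde F/\tilde FJ\longrightarrow\tilde FJ[1].
\]
So $X_\lambda$ is the cocone of a morphism, regular in $\lambda$, between two
fixed objects of $D^b(A\md)$. Taking projective resolutions, we get right
bounded complexes with fixed terms.

The cohomology of the $X_\lambda$ lies in a fixed range of degrees, and an
indecomposable minimal complex has no gaps. Hence those $X_\lambda$ of size at
most $b$ have minimal complexes in degrees $\ge a$, for a fixed $a$. After
removing finitely many values of $\lambda$, Gaussian elimination makes all
the complexes minimal in degrees $\ge a-1$, and it is regular modulo every
power of $\gr$. The parts in degrees $\ge a$ form the required family.
\end{proof}

\section{The wild case}

We return to the assumptions of Section 2. The first lemma is of Maranda type.

\begin{lemma}\label{lem:lift}
Let $X,Y$ be bounded complexes of finitely generated projectives. Suppose that
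$t^{c_0}$ kills the torsion of $A$, that $t^{c_1}$ kills $\tau^1(X,Y)$, and
that $N\ge c_0+c_1$. If a graded map $f:X\to Y$ is a chain map modulo $t^N$,
then it is congruent to a chain map modulo $t^{N-c_0-c_1}$.
\end{lemma}

\begin{proof}
In the Hom complex write $df=t^Ny$. Then $dy$ is torsion, so $t^{c_0}y$ is a
cocycle, and its class is torsion. Hence $t^{c_0+c_1}y=df'$ for some $f'$.
Take $f-t^{N-c_0-c_1}f'$.
\end{proof}

\begin{proposition}\label{prop:wild}
If {\rm(F)} fails, then $A$ is derived wild and is not derived tame.
\end{proposition}

\begin{proof}
Let $X$ be a minimal indivisible flagged complex of rank at least $3$. It has
no summand of rank zero. Refine the flag to a complete one. The ring $E$ of
endomorphisms preserving it is still local.

In each isotypic component of the graded module $\rho X$, choose a basis
$v_1,\dots,v_q$ of the multiplicity space over $\kk((s))$ adapted to the
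flag. Put $j^*=q+1-j$. Endomorphisms of $\rho X$ are now tuples of matrices,
and those preserving the flag are upper triangular. The index $j$ will run
through the bases of all components, so it takes at least three values.

Split $X_K$ as the sum of $\rho X$ and a contractible complex. For a graded
endomorphism $f$ of $X$, let $\bar f$ be its component on $\rho X$. All such
$\bar f$ lie in a fixed $R$-lattice. For a suitable $e$ there are chain maps
$\phi_j:X\to X$ which over $K$ send $v_j$ to $t^ev_{j^*}$ and kill the other
basis vectors and the contractible part. Fix a large $N$. For a finite
dimensional space $W$ with automorphisms $M=(M_j)$ put
\[
\psi_M=\sum_jt^{j^*N}\phi_j\otimes M_j\ :\ X\otimes W\to X\otimes W ,
\]
and let $X_M$ be the cone of $\psi_M$. It is a minimal complex. Below, $c$
denotes constants that depend only on the choices made before $N$.

Let $f=\left(\begin{smallmatrix}b&\gamma\\ \delta&a\end{smallmatrix}\right)$
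be a chain map $X_M\to X_{M'}$. The chain map equations say that $\delta$ is
a chain map to $X[1]\otimes W'$, that $\psi_{M'}\delta$ is null-homotopic,
that $a,b,\gamma$ are chain maps modulo $t^N$, and that
\[
b\psi_M-\psi_{M'}a=d\gamma+\gamma d .
\]
Since $\rho\psi_{M'}$ is invertible, $\delta$ is torsion. As $X$ has no
summand of rank zero, $\delta$ lies in the radical of $\kC$. The last
equation gives $\bar b\bar\psi_M=\bar\psi_{M'}\bar a$, that is,
\begin{equation}\label{eq:kron}
t^{j^*N}\,\bar b_{i^*j^*}M_j=t^{i^*N}M'_i\,\bar a_{ij}.
\end{equation}
Therefore the entries of $\bar a$ and $\bar b$ below the diagonal are
divisible by $t^{N-c}$. By Lemma \ref{lem:lift} and the Artin--Rees lemma,
applied entrywise, $a$ and $b$ are congruent modulo $t^{N-c}$ to matrices
$a',b'$ of chain maps preserving the flag. Let $a_0,b_0:W\to W'$ be their
images under the residue map $E\to\kk$.

Taking a diagonal entry is a homomorphism $E\to\kk[[s]]$, which induces this
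residue map. So each $\bar a_{jj}$ is integral with residue $a_0$, and
similarly for $b$. Now \eqref{eq:kron} with $i=j$ gives
\[
b_0M_j=M'_ja_0\qquad\text{for all } j .
\]
Modulo $t$, the map $f$ is congruent to a morphism between the split cones
which is triangular modulo the radical, with $b'$ and $a'$ on the diagonal.
So, when $\dim W=\dim W'$, the map $f$ is invertible if and only if $a_0$ and
$b_0$ are.

Consider only tuples with $M_j=1$ for one fixed index, so that $a_0=b_0$. If
$X_M\cong X_{M'}$, then $\dim W=\dim W'$ and $M\cong M'$. If $M$ is
indecomposable and $f\in\End X_M$, then $a_0$ has a single eigenvalue
$\lambda$. Thus $f-\mu$ is invertible for all $\mu\ne\lambda$, and $X_M$ is
indecomposable. Taking $M=(1,1+x,1+y,1,\dots,1)$ for modules over the wild
algebra $\kk\langle x,y\rangle/(x,y)^3$, we see that $A$ is derived wild.

Now take $W=\kk$ and $M=(1,u_1,u_2,1,\dots,1)$ with $u\in(\kk^\times)^2$. We
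get a family of pairwise non-isomorphic indecomposable complexes $X_u$. The
maps $\psi_M$ are invertible up to a power of $t$ independent of $u$. So a
fixed power of $t$ kills all $\Hom^*(X_u,Y)$ and $H^*(X_u)$. Hence the sizes
are bounded. By Lemma \ref{lem:lift}, the $X_u$ remain non-isomorphic modulo
a fixed power $t^{N'}$. For a one-parameter family $Y_\lambda$, the pairs
$(u,\lambda)$ with $X_u\cong Y_\lambda$ modulo $t^{N'}$ form a constructible
set. It projects injectively to the line, so its dimension is at most one.
Finitely many such sets cannot cover the surface of parameters $u$. So $A$ is
not derived tame.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Proposition \ref{prop:tame} shows that (2) implies (1), and Theorem
\ref{thm:bunch} describes the complexes. It remains to prove that if (2)
fails, then $A$ is derived wild and not derived tame.

Let $A_0$ be the largest ideal of finite length. Then $A/A_0$ is a non-empty
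product of connected pure algebras. If one of them is not nodal, it is wild
by \cite{Dr}. Then $A$ is derived wild. It also has a two-parameter family of
pairwise non-isomorphic indecomposable modules $M_u$ killed by a fixed
$\gr^N$. Their minimal projective presentations are indecomposable complexes
of bounded size. The dimension count just used, applied to the relation
$M_u\cong H^0(Y_\lambda/Y_\lambda\gr^N)$, shows that $A$ is not derived tame.

If all factors are nodal, then $A$ has Krull dimension one and satisfies the
assumptions of Section 2. If (F) held, Theorem \ref{thm:gen} and Propositions
\ref{prop:nodal}, \ref{prop:adm} and \ref{prop:formal} would give (2). So (F)
fails, and Proposition \ref{prop:wild} applies.
\end{proof}

In particular, under the assumptions of Section 2, derived tameness is
equivalent to (F).

\section{The case of a two-point gentle algebra}

Let $A$ be the completed path algebra of the quiver with a loop $x$ at $1$
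and arrows $a:1\to2$, $b:2\to1$, modulo the relations $xa=ab=bx=0$. It is
finite over $\kk[[x]]$. It is not pure, since $aA$ is simple. Put
\[
T=P_1\oplus\bigl(P_1\xrightarrow{\,b\,}P_2\xrightarrow{\,a\,}P_1\bigr),
\]
with $P_2$ in degree $0$. A direct computation shows that $\End^*(T)$ is the
graded nodal algebra with $I=\ZZ/3$, $\sigma i=i+1$, $1\sim2$ and
$\nu=(0,1,-1)$. It has a cyclic face with $m=1$ and a finite face with $n=1$.
Neither is critical, so $A$ is derived equivalent to this graded algebra.

However, $A$ is not derived equivalent to any ungraded nodal algebra. Such an
algebra would have two simple modules. Its permutation $\sigma$ would be a
single cycle, because the centre of $A$ modulo nilpotents is a domain. Then
$|I|\le4$, and inspection shows that the cyclic faces have length $1$, $2$ or
$4$. Every object of its singularity category is a sum of shifts of regular
lattices, so it satisfies $X[4]\cong X$. Over $A$, the syzygy operator
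permutes the three non-isomorphic non-projective indecomposable modules $xA$,
$aA$, $bA$ cyclically. So $(xA)[4]\not\cong xA$ in the singularity category of
$A$. Thus the grading in Theorem \ref{main} is necessary.

\begin{thebibliography}{99}
\bibitem{AI} T.~Aihara, O.~Iyama, Silting mutation in triangulated
categories, J. London Math. Soc. 85 (2012).
\bibitem{AP} C.~Amiot, P.-G.~Plamondon, Skew-group $A_\infty$-categories as
Fukaya categories of orbifolds, arXiv:2405.15466.
\bibitem{BSW} S.~Barmeier, S.~Schroll, Z.~Wang, Partially wrapped Fukaya
categories of orbifold surfaces, arXiv:2407.16358.
\bibitem{BeD} V.~Bekkert, Yu.~Drozd, Tame-wild dichotomy for derived
categories, arXiv:math/0310352.
\bibitem{BDF} V.~Bekkert, Yu.~Drozd, V.~Futorny, Derived tame local and
two-point algebras, J. Algebra 322 (2009); arXiv:0812.4783.
\bibitem{BT} R.~Bennett-Tennenhaus, Functorial filtrations for homotopy
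categories of some generalisations of gentle algebras, arXiv:1608.08514.
\bibitem{BKS} D.~Benson, H.~Krause, S.~Schwede, Realizability of modules over
Tate cohomology, Trans. Amer. Math. Soc. 356 (2004).
\bibitem{Bo} V.~M.~Bondarenko, Representations of bundles of semichained sets
and their applications, St. Petersburg Math. J. 3 (1992), 973--996.
\bibitem{BD} I.~Burban, Yu.~Drozd, Derived categories of nodal algebras,
J. Algebra 272 (2004); arXiv:math/0307060.
\bibitem{BG} I.~Burban, W.~Gnedin, Representation theory of the Gelfand
quiver and Harish-Chandra modules for $\mathsf{SL}_2(\mathbb R)$,
arXiv:2604.00274.
\bibitem{Dr} Yu.~Drozd, Finite modules over pure Noetherian algebras, Trudy
Mat. Inst. Steklov 183 (1990).
\bibitem{HKK} F.~Haiden, L.~Katzarkov, M.~Kontsevich, Flat surfaces and
stability structures, Publ. Math. IH\'ES 126 (2017).
\bibitem{Ke} B.~Keller, Deriving DG categories, Ann. Sci. \'Ecole Norm. Sup.
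27 (1994).
\bibitem{Re} I.~Reiner, Maximal Orders, Academic Press, 1975.
\end{thebibliography}
\end{document}
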